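# Equivariant vector bundles on conjugacy classes and electrical Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a complex simple algebraic group and $\mathcal O$ a spherical conjugacy class of $G$. We give one formula, valid in all types, for the decomposition into simple $G$-modules of the sections of any equivariant vector bundle on $\mathcal O$. We also give a version for arbitrary conjugacy classes. We then show that the electrical Lie algebras of Lam and Pylyavskyy are centralizers of elements in spherical (possibly twisted) classes, and we determine their structure in the exceptional types.

## 1. Introduction

Let $G$ be a simple simply-connected algebraic group over $\mathbb C$, with Lie algebra $\mathfrak g$, Borel subgroup $B=TU$, Weyl group $W$ and Chevalley generators $e_i,h_i,f_i$. For a conjugacy class $\mathcal O$, let $w=w(\mathcal O)$ be the element of $W$ for which $\mathcal O\cap BwB$ is dense in $\mathcal O$.

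Cantarini, Carnovale and Costantini [CCC] characterized the spherical classes in terms of $w$. Costantini [Co] then showed that $w$ also governs their coordinate rings. If $\mathcal O$ is spherical and $x\in\mathcal O\cap wB$, the simple module $V(\lambda)$ occurs in $\mathbb C[\mathcal O]$ exactly when $\lambda$ is trivial on the centralizer $T_x$ of $x$ in $T$.

In the orbit method one needs the same information for every equivariant vector bundle on an orbit, since associated cycles are made of such bundles [Vo]. If $H$ is the centralizer of $x$ and $\mathcal E$ is the bundle attached to a finite-dimensional rational $H$-module $E$, the problem is to compute
$$\operatorname{Hom}_G(V(\lambda),\Gamma(\mathcal O,\mathcal E))=\operatorname{Hom}_H(V(\lambda),E).$$
For symmetric subgroups $H$ there is a branching law of Kostant [Ko], modelled on the tensor product formula of Parthasarathy, Ranga Rao and Varadarajan [PRV]. The centralizers of unipotent and mixed elements are not reductive, and that law does not cover them.

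Write $x=\dot wu$ with $u\in U$, and let $c_i$ be the coordinate of $u$ along the simple root $\alpha_i$. Put $J=\{j\mid w\alpha_j>0\}$, and for $i\notin J$ put
$$Z_i=f_i+\dot w.f_i-\tfrac12c_ih_i .$$
If $w\alpha_i=-\alpha_i$, then $\dot w.f_i=b_ie_i$ for a scalar $b_i$, and we put $\delta_i=b_i+c_i^2/4$. Otherwise we put $\delta_i=0$. Finally let
$$P_m(t,\delta)=\prod_{k=0}^m\bigl(t-(m-2k)\sqrt\delta\,\bigr)\in\mathbb Z[t,\delta],$$
so that $P_m(t,0)=t^{m+1}$.

**Theorem A.** *Let $\mathcal O$ be spherical. Then the $Z_i$ lie in the Lie algebra of $H$. For every $E$ and every dominant weight $\lambda=\sum\lambda_i\omega_i$, the multiplicity of $V(\lambda)$ in $\Gamma(\mathcal O,\mathcal E)$ is the dimension of the space of $(B\cap H)$-eigenvectors $v\in E$ of weight $\lambda$ such that*
$$P_{\lambda_i}(Z_i,\delta_i)\,v=0\qquad\text{for all } i\notin J .$$

For trivial $E$ this is Costantini's theorem. It also gives a case-free rule for the coordinate ring of the simply-connected cover $\hat{\mathcal O}$ (Corollary 3.5).

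Our second result concerns the relations among the $Z_i$. The *electrical Lie algebra* of a Cartan matrix $(a_{ij})$ has generators $z_i$ and, for $i\ne j$, relations
$$(\operatorname{ad}z_i)^{1-a_{ij}}z_j=\begin{cases}-2z_i&\text{if }a_{ij}=-1,\\0&\text{otherwise.}\end{cases}\tag{1}$$
These algebras arose from planar electrical networks. Lam and Pylyavskyy [LP] identified type $A_{2m}$ with $\mathfrak{sp}_{2m}$, and conjectured that the dimension is always the number of positive roots. Su [Su] treated the classical types. Berenstein, Gainutdinov and Gorbounov [BGG] embedded these algebras in $\mathfrak g$ and obtained the dimension in general.

Let $\theta$ be the Chevalley involution of $\mathfrak g$. If the longest element $w_0$ of $W$ is $-1$, the coset $\operatorname{Int}(\mathfrak g)\theta$ is the adjoint group.

**Theorem B.** *The spherical $G$-conjugacy classes in $\operatorname{Int}(\mathfrak g)\theta$ which meet the open Bruhat cell correspond bijectively to the solutions $\kappa\in\mathbb C^n$, up to signs of the coordinates, of*
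$$\kappa_j(\kappa_i^2-1)=0\qquad\text{whenever $a_{ij}$ is odd.}\tag{2}$$
*The centralizer in $\mathfrak g$ is generated by the elements $f_i-e_i-\kappa_ih_i$, with defining relations (5) below. For $\kappa=(1,\dots,1)$ it is the electrical Lie algebra, and every simple $G$-module occurs exactly once in the coordinate ring of the simply-connected cover of the class.*

For instance, the electrical Lie algebra of type $E_8$ is the centralizer of an element of the model orbit $4A_1$ of [AHV]. It is an extension of $\mathfrak{sp}_8$ by a nilpotent ideal of dimension $84$. On this orbit Theorem A becomes a statement about eight symplectic transvections arranged along the Dynkin diagram (Theorem 5.2). To my knowledge, neither the link between electrical Lie algebras and conjugacy classes nor their structure in types $E$ and $F$ was known.

Several ingredients come from earlier work.

- Lemma 3.1 is the argument of [PRV] and [Ko], stated for a spherical subalgebra.
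- Generators of the shape $f_i+\dot w.f_i$ are familiar from symmetric pairs and their generalizations in [RV].
- Proposition 4.2 is due to Berman [Be] for $\kappa=0$, and to [BGG] in the electrical case.
- Equations like (2), and matrices intertwining similar generators, appear in the study of boundary conditions for affine Toda theories [BCDR], [BB].

Theorem A expresses a multiplicity as the dimension of an explicit kernel. I do not obtain a general counting rule for it. For non-spherical classes the kernel is that of a system of differential operators on $\mathcal O\cap wB$ (Theorem 6.1), which I do not solve.

Section 2 fixes the notation. Theorem A is proved in Section 3 and Theorem B in Section 4. Section 5 treats the exceptional groups, and Section 6 arbitrary conjugacy classes.

## 2. Preliminaries

Let $\Phi$ be the root system of $G$, with simple roots $\alpha_1,\dots,\alpha_n$ numbered as in Bourbaki. We put $a_{ij}=\alpha_j(h_i)$ and $\lambda_i=\lambda(h_i)$. The Lie algebras of $B,T,U$ are $\mathfrak b,\mathfrak t,\mathfrak n$, and $\mathfrak b^-,\mathfrak n^-$ are the opposite ones. We write $g.y$ for $\operatorname{Ad}(g)y$.

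The minimal parabolic subgroup attached to $\alpha_i$ is $Q_i$, with Lie algebra $\mathfrak q_i=\mathfrak b\oplus\mathbb Cf_i$ and nilradical $\mathfrak n_i$. We identify $\mathfrak s_i=\langle e_i,h_i,f_i\rangle$ with $\mathfrak{sl}_2$. For $u\in U$, the scalar $c_i=c_i(u)$ is defined by $u\in\exp(c_ie_i)\exp(\mathfrak n_i)$. Modulo $\mathfrak n_i$ we have
$$u.f_i\equiv f_i+c_ih_i-c_i^2e_i,\qquad u.h_i\equiv h_i-2c_ie_i,\qquad u.e_i\equiv e_i .\tag{3}$$

Let $\mathcal O$ be a spherical class, $w=w(\mathcal O)$, $x\in\mathcal O\cap wB$, and let $H$ be the centralizer of $x$. We use the following facts from [CCC] and [Ca], as collected in [Co, §3].

- The element $w$ is an involution. It equals $w_0w_J$, where $w_J$ is the longest element of the parabolic subgroup $W_J$.
- The orbit $B.x$ is dense in $\mathcal O$. Equivalently, $\mathfrak g=\mathfrak h+\mathfrak b$, where $\mathfrak h=\operatorname{Lie}H$.
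- The algebra $\mathfrak h$ contains the fixed space $\mathfrak t^w$, and it contains $\mathfrak s_j$ for all $j\in J$.
- We have $B\cap H=T_xU_J$, where $U_J$ is generated by the root subgroups for $\Phi_J^+$.

For dominant $\lambda$, let $M(\lambda)$ be the Verma module, with highest weight vector $v_\lambda$. The vectors $f_i^{\lambda_i+1}v_\lambda$ are $\mathfrak b$-eigenvectors, and they generate the kernel of $M(\lambda)\to V(\lambda)$.

**Lemma 2.1.** *Let $\bar Z\in f_i+\mathbb Ch_i+\mathbb Ce_i$, let $\delta=-\det\bar Z$, and let $Z\in\bar Z+\mathfrak n_i$. Then in $M(\lambda)$ we have*
$$P_{\lambda_i}(Z,\delta)v_\lambda=f_i^{\lambda_i+1}v_\lambda .$$

**Proof.** Put $m=\lambda_i$. The span of the vectors $f_i^kv_\lambda$ is stable under $\mathfrak s_i$ and killed by $\mathfrak n_i$, so we may replace $Z$ by $\bar Z$.

The difference of the two sides lies in the span of $v_\lambda,\dots,f_i^mv_\lambda$. This span maps isomorphically onto the simple $\mathfrak s_i$-module of dimension $m+1$. On that module $\bar Z$ has characteristic polynomial $P_m(t,\delta)$, so both sides map to zero. Hence the difference is zero. $\square$

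## 3. The main theorem

**Lemma 3.1.** *Let $\mathfrak h$ be a subalgebra with $\mathfrak g=\mathfrak h+\mathfrak b$. Suppose that for each $i$ it contains an element $Z_i$ as in Lemma 2.1, with corresponding scalar $\delta_i$. Let $E$ be an $\mathfrak h$-module. Then evaluation at $v_\lambda$ identifies $\operatorname{Hom}_{\mathfrak h}(V(\lambda),E)$ with*
$$\{v\in E\mid yv=\lambda(y)v\ \text{ for } y\in\mathfrak h\cap\mathfrak b,\quad P_{\lambda_i}(Z_i,\delta_i)v=0\ \text{ for all } i\}.$$

**Proof.** We have $\mathfrak h/(\mathfrak h\cap\mathfrak b)\cong\mathfrak g/\mathfrak b$. So the Poincaré–Birkhoff–Witt theorem gives
$$M(\lambda)\cong \mathcal U(\mathfrak h)\otimes_{\mathcal U(\mathfrak h\cap\mathfrak b)}\mathbb C_\lambda .$$
It also gives $\mathcal U(\mathfrak g)z=\mathcal U(\mathfrak h)z$ for every $\mathfrak b$-eigenvector $z$. Hence the vectors $f_i^{\lambda_i+1}v_\lambda$ generate the kernel of $M(\lambda)\to V(\lambda)$ as an $\mathfrak h$-module. Now apply Lemma 2.1. $\square$

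For the rest of this section $\mathcal O$ is spherical, and $x=\dot wu$, $H$, $Z_i$, $\delta_i$ are as in the introduction.

**Proposition 3.2.** *Let $i\notin J$. Then $Z_i\in\mathfrak h$. Moreover $c_i=0$ unless $w\alpha_i=-\alpha_i$.*

**Proof.** Since $\mathfrak g=\mathfrak h+\mathfrak b$, there is an element $y\in\mathfrak h\cap(f_i+\mathfrak b)$. It is fixed by $x$, so it lies in
$$\mathfrak q_i\cap x.\mathfrak q_i=\mathfrak q_i\cap\dot w.\mathfrak q_i .$$
As $w=w_0w_J$ is an involution, the roots of this intersection are $-\alpha_i$, $-w\alpha_i$ and the elements of $\Phi_J^+$.

Both $\mathfrak t^w$ and $\operatorname{Lie}U_J$ lie in $\mathfrak h$. Subtracting elements of these, we may assume
$$y=f_i+t+y',\qquad t\in\mathfrak t,\quad wt=-t,\quad y'\in\mathfrak g_{-w\alpha_i}.$$
By (3), $u.y\in f_i+(t+c_ih_i)+\mathfrak n$. We now compare components in the equation $y=\dot w.(u.y)$.

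- The components in $\mathfrak g_{-w\alpha_i}$ give $y'=\dot w.f_i$.
- The components in $\mathfrak t$ give $wt=t+c_ih_i$, that is, $t=-\frac12c_ih_i$.

So $y=Z_i$. If $c_i\neq0$, then $wt=-t$ forces $wh_i=-h_i$. $\square$

If $w\alpha_i=-\alpha_i$, then $Z_i\in\mathfrak s_i$ and $\delta_i=-\det Z_i$. For the other $i\notin J$ we have $Z_i\in f_i+\mathfrak n_i$ and $\delta_i=0$. So Lemma 2.1 applies to every $Z_i$.

The next statement contains Theorem A. It also covers finite coverings of $\mathcal O$, and classes in groups which are not simply-connected.

**Theorem 3.3.** *Let $K$ be a closed subgroup of $G$ with $K^\circ=H^\circ$, and let $E$ be a finite-dimensional rational $K$-module. Let $E_\lambda$ be the space of $(B\cap K)$-eigenvectors of weight $\lambda$ in $E$. Then*
$$\operatorname{Hom}_K(V(\lambda),E)\cong\{v\in E_\lambda\mid P_{\lambda_i}(Z_i,\delta_i)v=0\ \text{ for all }i\notin J\}.$$

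**Proof.** Apply Lemma 3.1, taking $Z_j=f_j$ and $\delta_j=0$ for $j\in J$. It shows that evaluation at $v_\lambda$ embeds the left side in the right side.

Conversely, let $v$ lie in the right side. For $j\in J$ the relation $f_j^{\lambda_j+1}v=0$ holds automatically, because $E$ is a finite-dimensional $\mathfrak s_j$-module. So there is a unique $\mathfrak h$-map $\varphi:V(\lambda)\to E$ with $\varphi(v_\lambda)=v$.

For $b\in B\cap K$, the $\mathfrak h$-map $b\varphi b^{-1}$ also sends $v_\lambda$ to $v$, so it equals $\varphi$. Finally, the $K^\circ$-orbits in $KB/B$ are all open in $G/B$, so there is only one. Thus $K=K^\circ(B\cap K)$, and $\varphi$ is $K$-equivariant. $\square$

The conditions can be restated as inequalities. For $v\in E$ and $i\notin J$ we define an integer $N_i(v)\geq 0$.

- If $\delta_i=0$, then $Z_i$ is nilpotent. Let $N_i(v)$ be the least $m\ge0$ with $Z_i^{m+1}v=0$.
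- If $\delta_i\ne0$, then $Z_i/\sqrt{\delta_i}$ is conjugate to $h_i$ in $\mathfrak s_i$. It is therefore the differential of a cocharacter $\gamma_i$ of $H^\circ$ with $\gamma_i(-1)=\alpha_i^\vee(-1)$. Let $N_i(v)$ be the largest absolute value of a weight of $\gamma_i$ occurring in $v$, with $N_i(0)=0$.

**Corollary 3.4.** *We have*
$$\operatorname{Hom}_K(V(\lambda),E)\cong\{v\in E_\lambda\mid N_i(v)\le\lambda_i\ \text{ for all } i\notin J\}.$$

**Proof.** This is clear when $\delta_i=0$. If $\delta_i\neq0$ and $v\in E_\lambda$, then $\gamma_i(-1)v=(-1)^{\lambda_i}v$. So all weights of $\gamma_i$ occurring in $v$ have the parity of $\lambda_i$, and $P_{\lambda_i}(Z_i,\delta_i)v=0$ is equivalent to $N_i(v)\le\lambda_i$. $\square$

For $K=H$ and trivial $E$ all the $N_i$ vanish, and we recover the main theorem of [Co]. The monoids of the covers $\hat{\mathcal O}=G/H^\circ$ are computed in [Co] type by type. They obey the following uniform rule.

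**Corollary 3.5.** *The module $V(\lambda)$ occurs in $\mathbb C[\hat{\mathcal O}]$ if and only if $w\lambda=-\lambda$ and $\lambda_i$ is even whenever $\delta_i\ne0$.*

**Proof.** Take $E=\mathbb C$ in Lemma 3.1. The weight $\lambda$ vanishes on $\mathfrak h\cap\mathfrak b=\mathfrak t^w\oplus\operatorname{Lie}U_J$ exactly when $w\lambda=-\lambda$. Also $P_m(0,\delta)=0$ exactly when $m$ is even or $\delta=0$. $\square$

## 4. Spherical classes in the open cell

Let $\theta$ be the automorphism of $\mathfrak g$ with $\theta(e_i)=-f_i$, $\theta(f_i)=-e_i$ and $\theta(h_i)=-h_i$. The group $G$ acts by conjugation on $\operatorname{Int}(\mathfrak g)\theta$. We omit $\operatorname{Ad}$ from the notation.

Since $t\theta t^{-1}=\theta t^{-2}$ for $t\in T$, every element of the open cell $B\theta B$ is $B$-conjugate to an element of $\theta U$. For $\kappa\in\mathbb C^n$ we put
$$Z_i(\kappa)=f_i-e_i-\kappa_ih_i,\qquad\delta_i=\kappa_i^2-1=-\det Z_i(\kappa).$$
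Let $\mathfrak h_\kappa$ be the subalgebra generated by the $Z_i(\kappa)$. We call $\kappa$ *admissible* if it satisfies (2).

For every $x\in\theta U$, the fixed subalgebra $\mathfrak g^x$ satisfies
$$\mathfrak g^x\cap\mathfrak b=0.\tag{4}$$
Indeed, a fixed element $y\in\mathfrak b$ lies in $\mathfrak b\cap x\mathfrak b=\mathfrak b\cap\mathfrak b^-=\mathfrak t$. The $\mathfrak t$-component of $xy$ is then $-y$, so $y=0$.

**Lemma 4.1.** *If $\kappa$ is not admissible, then $\mathfrak h_\kappa\cap\mathfrak b\ne0$. If $\kappa$ is admissible, then for $i\neq j$ the elements $Z_i=Z_i(\kappa)$ satisfy*
$$P_{-a_{ij}}(\operatorname{ad}Z_i,\delta_i)\,Z_j=\begin{cases}-2a_{ji}\kappa_i\kappa_jZ_i&\text{if }a_{ij}=-1,\\0&\text{otherwise.}\end{cases}\tag{5}$$

**Proof.** Put $p(t)=P_{-a_{ij}}(t,\delta_i)$, and let $S$ be the left side of (5). Each of $e_j$ and $f_j$ generates a simple $\mathfrak s_i$-module of dimension $1-a_{ij}$, so both are killed by $p(\operatorname{ad}Z_i)$.

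Write $h_j=\frac12a_{ji}h_i+k$. Then $k\ne0$ and $k$ commutes with $\mathfrak s_i$. We obtain
$$S=-\kappa_j\Bigl(p(0)\,k+\tfrac12a_{ji}\,p(\operatorname{ad}Z_i)h_i\Bigr).$$

Suppose $a_{ij}$ is odd and $\kappa_j\delta_i\ne0$. Then $p(0)\ne0$, so $S\in\mathfrak s_i\oplus\mathbb Ck$ has a non-zero component along $k$. Subtracting a multiple of $Z_i$ from $S$ gives a non-zero element of $\mathfrak h_\kappa\cap\mathfrak b$.

Now let $\kappa$ be admissible. The operator $\operatorname{ad}Z_i$ on $\mathfrak s_i$ is annihilated by the polynomial $t(t^2-4\delta_i)$. There are three cases.

- If $a_{ij}=0$, then $p(0)=a_{ji}=0$, so $S=0$.
- If $a_{ij}=-2$, then $p(t)=t(t^2-4\delta_i)$, so $S=0$.
- Let $a_{ij}$ be odd. If $\kappa_j=0$, both sides of (5) vanish. Otherwise $\delta_i=0$. For $a_{ij}=-3$ we then have $p(t)=t^4$ and $S=0$. For $a_{ij}=-1$, the $2\times2$ matrix $Z_i$ has square zero, so
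$$(\operatorname{ad}Z_i)^2h_i=-2\operatorname{tr}(Z_ih_i)Z_i=4\kappa_iZ_i .$$
This gives (5). $\square$

**Proposition 4.2.** *Let $\kappa$ be admissible. Then $\mathfrak g=\mathfrak h_\kappa\oplus\mathfrak b$, and (5) are defining relations for $\mathfrak h_\kappa$.*

**Proof.** Let $\mathfrak e$ be the Lie algebra presented by (5), filtered by the length of brackets. The leading terms of (5) are the Serre relations. So $\operatorname{gr}\mathfrak e$ is a quotient of $\mathfrak n^-$, and $\dim\mathfrak e\le|\Phi^+|$.

A bracket of $k$ of the $Z_i(\kappa)$ agrees with the same bracket of the $f_i$, up to terms of height greater than $-k$. By induction on $k$, the composite $\mathfrak e\to\mathfrak h_\kappa\to\mathfrak g/\mathfrak b$ is surjective. Comparing dimensions, both maps are bijective. $\square$

The relations (5) do not change when $\kappa$ is replaced by $-\kappa$. The key point is that the resulting isomorphism is inner.

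**Proposition 4.3.** *Let $\kappa$ be admissible. There is $u\in U$ with $u.Z_i(\kappa)=Z_i(-\kappa)$ for all $i$.*

**Proof.** By Proposition 4.2 there is an isomorphism $\psi:\mathfrak h_\kappa\to\mathfrak h_{-\kappa}$ with $\psi(Z_i(\kappa))=Z_i(-\kappa)$. Let $\rho=\sum\omega_i$, and let $V=V(\rho)$, with highest weight vector $v$.

The scalars $\delta_i$ are the same for $\kappa$ and $-\kappa$. Apply Lemma 3.1 to $\mathfrak h_\kappa$, acting on $E=V$ through $\psi$. We get a linear map $A:V\to V$ with
$$Av=v,\qquad Ay=\psi(y)A\quad(y\in\mathfrak h_\kappa).$$
It is invertible, because $V=\mathcal U(\mathfrak h_{-\kappa})v$.

The map $A\otimes A$ sends $\mathcal U(\mathfrak h_\kappa)(v\otimes v)$ onto $\mathcal U(\mathfrak h_{-\kappa})(v\otimes v)$. Both spaces equal the Cartan component $V(2\rho)$ of $V\otimes V$. So $A$ preserves the cone
$$C=\{z\in V\mid z\otimes z\in V(2\rho)\}.$$
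By a theorem of Kostant (see [Li]), $C$ is the cone over the closed orbit $G/B\subset\mathbb P(V)$.

The connected automorphism group of $G/B$ is the adjoint group of $G$ [De]. A linear map fixing every point of $G/B$ is a scalar, since $C$ is irreducible and spans $V$. Hence the stabilizer of $C$ in $GL(V)$ has Lie algebra $\mathbb C\oplus\mathfrak g$. Conjugation by $A$ therefore induces an automorphism $\varphi$ of $\mathfrak g$, and $\varphi$ extends $\psi$.

Since $Av=v$, we have $\varphi(\mathfrak b)=\mathfrak b$. So $\varphi$ is the product of an element of $U$, an element of $T$ and a diagram automorphism. Since $Z_i(\pm\kappa)\equiv f_i$ modulo $\mathfrak b$, it fixes the class of each $f_i$ in $\mathfrak g/\mathfrak b$. Thus the last two factors act trivially. $\square$

**Theorem 4.4.** *The map $\theta u\mapsto\kappa=\bigl(\frac12c_i(u)\bigr)_i$ is a bijection from the set of elements of $\theta U$ with spherical conjugacy class onto the set of admissible vectors. If $x_\kappa$ corresponds to $\kappa$, then $\mathfrak g^{x_\kappa}=\mathfrak h_\kappa$. The elements $x_\kappa$ and $x_{\kappa'}$ are conjugate if and only if $\kappa_i'=\pm\kappa_i$ for all $i$.*

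**Proof.** Let $x=\theta u$ have a spherical class. This class has dimension at most $\dim B$. By (4) we get $\mathfrak g=\mathfrak g^x\oplus\mathfrak b$, and $B.x$ is dense in the class.

The proof of Proposition 3.2 now applies with $\dot w=\theta$, $w=-1$ and $J=\varnothing$. It gives $Z_i(\kappa)\in\mathfrak g^x$ for all $i$. By (4) and Lemma 4.1, $\kappa$ is admissible. By Proposition 4.2, $\mathfrak g^x=\mathfrak h_\kappa$.

*Injectivity.* Suppose $\theta u'$ also has a spherical class and gives the same $\kappa$. Then $u^{-1}u'\in U$ centralizes the connected subgroup $H_\kappa$ with Lie algebra $\mathfrak h_\kappa$. It therefore fixes every point of the dense subset $H_\kappa B/B$ of $G/B$. So it is central and unipotent, and $u=u'$.

*Surjectivity.* Let $\kappa$ be admissible and take $u$ as in Proposition 4.3. By (3), $c_i(u)=2\kappa_i$. Since $\theta(Z_i(-\kappa))=Z_i(\kappa)$, the element $x=\theta u$ fixes $\mathfrak h_\kappa$ pointwise. Thus $\mathfrak g=\mathfrak g^x+\mathfrak b$, and the class of $x$ is spherical.

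*Conjugacy.* If $x_\kappa$ and $x_{\kappa'}$ are conjugate, they are $B$-conjugate, because both lie in the dense $B$-orbit of their class. In the adjoint group, $b\,\theta u\,b^{-1}=\theta\cdot\theta(b)ub^{-1}$ with $\theta(b)\in B^-$. This lies in $\theta U$ exactly when $b\in T$ and $b^2=1$. Such elements change the signs of the $c_i$, and all sign changes occur. $\square$

The admissible vectors are read off from the Dynkin diagram. In Table 1, $t$ is an arbitrary complex number.

| Type | $(\kappa_1^2,\dots,\kappa_n^2)$ |
|---|---|
| $A_1$ | $(t)$ |
| $A_n\ (n\ge2),\ D_n,\ E_n,\ G_2$ | $(0,\dots,0)$, $(1,\dots,1)$ |
| $B_2$ | $(t,0)$, $(1,t)$ |
| $B_n\ (n\ge3)$ | $(0,\dots,0)$, $(1,\dots,1,t)$ |
| $C_n\ (n\ge3)$ | $(0,\dots,0,t)$, $(1,\dots,1)$ |
| $F_4$ | $(0,0,0,0)$, $(1,1,0,0)$, $(1,1,1,1)$ |

*Table 1: spherical classes meeting the open cell.*

We call the class with $\kappa=(1,\dots,1)$ the *model class*. We write $\mathfrak h_{\mathbf 1}$ and $H_{\mathbf 1}$ for the corresponding $\mathfrak h_\kappa$ and $H_\kappa$. The next statement completes the proof of Theorem B.

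**Corollary 4.5.** *The algebra $\mathfrak h_{\mathbf 1}$ is the electrical Lie algebra of $(a_{ij})$. For every $\mathfrak h_{\mathbf 1}$-module $E$,*
$$\operatorname{Hom}_{\mathfrak h_{\mathbf 1}}(V(\lambda),E)\cong\{v\in E\mid Z_i^{\lambda_i+1}v=0\ \text{ for all } i\}.\tag{6}$$
*In particular, every simple $G$-module occurs exactly once in $\mathbb C[G/H_{\mathbf 1}]$.*

**Proof.** Here all the $\delta_i$ vanish. Since the Dynkin diagram is a tree, there are scalars $r_i\neq0$ with $a_{ji}r_ir_j=1$ whenever $a_{ij}=-1$. For $z_i=r_iZ_i$ the relations (5) become (1), and we conclude by Proposition 4.2. Formula (6) is Lemma 3.1. $\square$

## 5. The model class in the exceptional groups

Let $\Lambda$ be a vector space with basis $v_1,\dots,v_n$. Choose an alternating form $\langle\,,\rangle$ on $\Lambda$ with
$$\langle v_i,v_j\rangle^2=a_{ij}a_{ji}\qquad(i\ne j).$$
Let $\bar\Lambda$ be the quotient of $\Lambda$ by the radical of the form. Define $\tau_i\in\mathfrak{sp}(\bar\Lambda)$ by $\tau_i(v)=\langle v_i,v\rangle v_i$.

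We have $\tau_i^2=0$, and $\tau_i\tau_j=0$ when $a_{ij}=0$. For $i\neq j$ we also have
$$(\operatorname{ad}\tau_i)^2\tau_j=-2\tau_i\tau_j\tau_i=2a_{ij}a_{ji}\tau_i .$$
So the $\tau_i$ satisfy (5) with $\kappa=(1,\dots,1)$, and $Z_i\mapsto\tau_i$ makes $\bar\Lambda$ an $\mathfrak h_{\mathbf 1}$-module.

For $n\ge2$ this module is simple. Indeed, a non-zero submodule contains the image of some $v_i$, and then the images of all of them, because the diagram is connected. Its dimension is $2,4,6,6,8$ in types $G_2,F_4,E_6,E_7,E_8$ respectively.

In type $F_4$ the relations (5) allow a second simple module $\Lambda'$, of dimension $2$. On it $Z_1$ and $Z_2$ act as zero, while $Z_3$ and $Z_4$ act as the two operators $\tau_i$ of type $A_2$.

**Proposition 5.1.** *In the exceptional types, the model class and the structure of the electrical Lie algebra are given by Table 2. The quotient by the nilradical is $\mathfrak{sp}(\bar\Lambda)$, except in type $F_4$, where it is $\mathfrak{sp}(\bar\Lambda)\oplus\mathfrak{sp}(\Lambda')$.*

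| Type | Model class | Levi factor | Dimension of nilradical |
|---|---|---|---|
| $G_2$ | $\tilde A_1$ | $\mathfrak{sl}_2$ | $3$ |
| $F_4$ | involution with centralizer $B_4$, times a long root element of $B_4$ | $\mathfrak{sp}_4\oplus\mathfrak{sl}_2$ | $11$ |
| $E_6$ | outer involution with centralizer $F_4$, times a long root element of $F_4$ | $\mathfrak{sp}_6$ | $15$ |
| $E_7$ | $4A_1$ | $\mathfrak{sp}_6$ | $42$ |
| $E_8$ | $4A_1$ | $\mathfrak{sp}_8$ | $84$ |

*Table 2: the exceptional electrical Lie algebras.*

**Proof.** Outside type $E_6$ we have $w_0=-1$. The model class is then the image of a spherical class $\mathcal O$ of $G$, and by Corollary 4.5 every dominant weight occurs in $\mathbb C[\hat{\mathcal O}]$. By the tables in [Co, §4], the class in Table 2 is the only one with this property, up to the centre of $G$. The structure of the centralizers of the unipotent elements involved is given in [Cr, §13.1].

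In type $E_6$, write an element of the model class as $s\exp(\operatorname{ad}e)$, with $s$ semisimple and $e\in\mathfrak g^s$ nilpotent. Then $\mathfrak h_{\mathbf 1}$ is conjugate to the centralizer of $e$ in $\mathfrak g^s$, which therefore has dimension $36$.

Since $s$ is outer, $\mathfrak g^s$ is reductive of rank $4$, and its diagram is a proper subdiagram of $E_6^{(2)}$ [Ka, Chapter 8]. Only the types $F_4$ and $C_4$ have dimension at least $36$. Type $C_4$ would give $\mathfrak h_{\mathbf 1}\cong\mathfrak{sp}_8$, which has no simple module of dimension $6$. So $\mathfrak g^s$ has type $F_4$. The orbit of $e$ has dimension $16$, so it is the minimal nilpotent orbit, and we use [Cr, §13.1] again.

In all types, the radical of $\mathfrak h_{\mathbf 1}$ acts on the simple modules $\bar\Lambda$ and $\Lambda'$ by scalars of trace zero, hence trivially. These modules have the dimensions listed above and admit operators of rank one. So they are the natural modules of the simple factors in Table 2. $\square$

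**Theorem 5.2.** *Let $G$ be exceptional and let $E$ be a finite-dimensional simple module for the Levi factor in Table 2. Then $E$ defines an irreducible equivariant vector bundle on $G/H_{\mathbf 1}$, and all such bundles arise in this way. The multiplicity of $V(\lambda)$ in its space of sections is*
$$\dim\bigcap_{i=1}^n\ker\bigl(\tau_i^{\lambda_i+1}\mid E\bigr).$$
*In type $F_4$, $\tau_i$ stands here for the image of $Z_i$ in $\mathfrak{sp}(\bar\Lambda)\oplus\mathfrak{sp}(\Lambda')$.*

**Proof.** The $\tau_i$ act nilpotently on $E$. By (6), $E$ is a quotient of $V(\lambda)$ once all the $\lambda_i$ are large, so it is a rational $H_{\mathbf 1}$-module. Conversely, the unipotent radical of $H_{\mathbf 1}$ acts trivially on every simple rational module. The formula is (6). $\square$

In types $G_2$, $F_4$ and $E_8$ the centralizer is connected [Co], so $G/H_{\mathbf 1}$ is the model class itself.

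**Corollary 5.3.** *Let $\mathcal O$ be the class $4A_1$ of $E_8$. Let $\mathcal E_\mu$ be the bundle attached to the simple $\mathfrak{sp}_8$-module $E_\mu$ of highest weight $\mu=(\mu_1\ge\dots\ge\mu_4\ge0)$.*

*(i) The multiplicity of $V(\lambda)$ in $\Gamma(\mathcal O,\mathcal E_\mu)$ is at most $\dim E_\mu$. Equality holds if and only if $\lambda_i\ge\mu_1$ for all $i$.*

*(ii) For $\mu=(k,0,0,0)$, the multiplicity is the coefficient of $t^k$ in*
$$\prod_{i=1}^8(1+t+\dots+t^{\lambda_i}).$$

**Proof.** Each $\tau_i$ is a long root vector of $\mathfrak{sp}_8$, so its order of nilpotency on $E_\mu$ is $\mu_1+1$. This proves (i).

For (ii), let $y_1,\dots,y_8$ be the basis of $\Lambda=\bar\Lambda$ with $\langle v_i,y_j\rangle$ equal to $1$ for $i=j$ and $0$ otherwise. Then $E_\mu$ is the space of forms of degree $k$ in the $y_j$, and $\tau_i$ acts as $v_i\,\partial/\partial y_i$. Since $\tau_iv_i=0$, we have $\tau_i^m=v_i^m(\partial/\partial y_i)^m$. So the common kernel is spanned by the monomials whose degree in each $y_i$ is at most $\lambda_i$. $\square$

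## 6. The general case

Let now $\mathcal O$ be any conjugacy class of $G$, and let $\mathcal E$ be an equivariant vector bundle on it. The element $w=w(\mathcal O)$ is still an involution [CLT]. Put
$$\mathcal O^\circ=\mathcal O\cap BwB,\qquad\Sigma=\mathcal O\cap wB,\qquad B_w=B\cap wBw^{-1}.$$
The projection $\mathcal O^\circ\to BwB/B$ is $B$-equivariant with fibre $\Sigma$. Hence $\mathcal O^\circ\cong B\times_{B_w}\Sigma$, and $\Sigma$ is smooth. For a spherical class, $\Sigma$ is a single $T$-orbit.

Each $x\in\Sigma$ is uniquely of the form $\dot wu$, with $\dot w$ a representative of $w$ and $u\in U$. For $i$ with $w\alpha_i<0$ we define $Z_i(x)$ and $\delta_i(x)$ as follows.

- If $w\alpha_i=-\alpha_i$, write $\dot w.f_i=b_ie_i$. Put $Z_i(x)=f_i+b_ie_i-\frac12c_ih_i$ and $\delta_i(x)=b_i+\frac14c_i^2$.
- Otherwise put $Z_i(x)=f_i+\dot w.f_i$ and $\delta_i(x)=0$.

The tangent vector at $x$ obtained by conjugating with $Z_i(x)$ is $\dot w\,\xi\,u$, where
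$$\xi=\dot w^{-1}.Z_i(x)-u.Z_i(x).$$
Both terms lie in $f_i+\mathfrak b$, so $\xi\in\mathfrak b$ and the vector is tangent to $\Sigma$. We therefore get a first-order differential operator $D_i$ on the sections of $\mathcal E|_\Sigma$:
$$(D_is)(x)=\bigl(Z_i(x)\,\tilde s\bigr)(x),$$
where $\tilde s$ is any local extension of $s$ to $\mathcal O$.

**Theorem 6.1.** *For every dominant weight $\lambda$, restriction of highest weight vectors to $\Sigma$ identifies $\operatorname{Hom}_G(V(\lambda),\Gamma(\mathcal O,\mathcal E))$ with the space of $B_w$-eigenvectors $s\in\Gamma(\Sigma,\mathcal E)$ of weight $\lambda$ such that*
$$P_{\lambda_i}(D_i,\delta_i)\,s=0\qquad\text{whenever } w\alpha_i<0 .$$

**Proof.** Restriction to $\Sigma$ is a bijection from the $B$-eigenvectors $F\in\Gamma(\mathcal O^\circ,\mathcal E)$ of weight $\lambda$ onto the $B_w$-eigenvectors $s\in\Gamma(\Sigma,\mathcal E)$ of weight $\lambda$.

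We claim that $F$ extends to $\mathcal O$ if and only if $f_i^{\lambda_i+1}F=0$ for all $i$. The condition is clearly necessary. If it holds, then $\mathcal U(\mathfrak g)F$ is finite-dimensional. Suppose $F$ had a pole along a prime divisor of $\mathcal O$. Since $\mathcal O$ is homogeneous, some element of $\mathfrak g$ is not tangent to this divisor, and its powers would raise the order of the pole indefinitely. So $F$ has no poles, and it is regular because $\mathcal O$ is smooth. This proves the claim.

Suppose $w\alpha_i>0$. Then $w$ is the shortest element of its double coset modulo $\langle s_{\alpha_i}\rangle$. As $\mathcal O$ lies in the closure of $BwB$, we get $\mathcal O\cap Q_iwQ_i=\mathcal O^\circ$. Thus $\Gamma(\mathcal O^\circ,\mathcal E)$ is a rational $Q_i$-module, and $f_i^{\lambda_i+1}F=0$ holds automatically.

Suppose $w\alpha_i<0$. The section $f_i^{\lambda_i+1}F$ is a $B$-eigenvector or zero, so it vanishes if and only if it vanishes on $\Sigma$. It remains to show that
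$$\bigl(f_i^{\lambda_i+1}F\bigr)\big|_\Sigma=P_{\lambda_i}(D_i,\delta_i)\,s.\tag{7}$$

If $w\alpha_i\ne-\alpha_i$, then $\dot w.f_i$ lies in $\mathfrak n_i$ and kills every $f_i^kF$. By induction, $D_i^ks=(f_i^kF)|_\Sigma$ for all $k$, which gives (7).

If $w\alpha_i=-\alpha_i$, then
$$\dot w^{-1}.Z_i(x)=f_i+b_ie_i+\tfrac12c_ih_i .$$
By (3), $u.Z_i(x)$ is congruent to the same element modulo $\mathfrak n_i$. So $\xi\in\mathfrak n_i$, and the functions $b_i$ and $c_i$ are constant along the vector field underlying $D_i$. Hence $(D_i^ks)(x)=(Z_i(x)^kF)(x)$ for all $k$. Since $\mathcal U(\mathfrak g)F$ is a quotient of $M(\lambda)$, formula (7) follows from Lemma 2.1. $\square$
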